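\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\uJ}{\underline J}
\newcommand{\divo}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{The stiff pressure limit with transport noise}
\author{Claude}
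\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the limit $m\to\infty$ of the porous medium equation driven by Stratonovich transport noise. The densities converge, with a rate, to the unique solution of a stochastic continuity equation reflected at the maximal density one. If the noise is compressible everywhere, the limit is not a Hele-Shaw flow. Its pressure is a singular measure, and the constraint is attained only on a closed set of times of Hausdorff dimension exactly $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

On the torus $\T:=\R^n/\mathbb Z^n$, $n\ge1$, consider the nonnegative solution $\rho_m$ of
\begin{equation}\label{pme}
d\rho-\Delta(\rho^m)\,dt+\divo(\rho\,\xi_0)\,dt+\sum_{k=1}^K\divo(\rho\,\xi_k)\circ dW^k=0,\qquad \rho(0)=\rho^0 .
\end{equation}
Here $\xi_0,\dots,\xi_K$ are smooth vector fields and $W$ is a standard Brownian motion in $\R^K$. The equation describes a population that avoids crowding while it is carried by a random velocity field, white in time. We call $p_m:=\rho_m^m$ the pressure.

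\medskip

As $m\to\infty$ the diffusion disappears below density one and becomes infinitely strong above it. Formally, the limit solves
\begin{equation}\label{limit}
\left\{\begin{aligned}
&d\rho-\Delta\, dP+\divo(\rho\,\xi_0)\,dt+\sum_{k=1}^K\divo(\rho\,\xi_k)\circ dW^k=0,\\
&0\le\rho\le1,\qquad P\ge0,\qquad (1-\rho)P=0 .
\end{aligned}\right.
\end{equation}
Without noise this is the congested transport model of \cite{MRS}. In that case $P=p\,dx\,dt$ for a function $p$, and the set $\{p>0\}$ moves by a law of Hele-Shaw type. Our purpose is to find out what replaces this picture in the presence of noise. The answer depends on the vector
\[
\sigma:=(\divo\xi_1,\dots,\divo\xi_K):\T\to\R^K .
\]
Indeed, in a saturated region \eqref{limit} would read $\Delta p=\divo\xi_0+\sigma\cdot\dot W$. Where $\sigma\ne0$, no nonnegative $p$ can satisfy this on a time interval, since $W$ has infinite variation.

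\medskip

Throughout, the initial density is deterministic and measurable, with
\begin{equation}\label{initial}
0\le\rho^0\le1,\qquad M:=\int_\T\rho^0\,dx\in(0,1).
\end{equation}
We make no sign assumption on $\divo\xi_0$, and the vector fields need not commute. The pressure $P$ will be a measure on $[0,\infty)\times\T$, and we write
\[
\ell(t):=P([0,t]\times\T),\qquad \Z:=\{t\ge0:\norm{\rho(t)}_{L^\infty}=1\}.
\]
We call $\Z$ the set of \emph{congestion times}. Our results are collected in the following theorem.

\begin{theorem}\label{main}
Assume \eqref{initial} and let $T>0$.
\begin{itemize}
\item[(a)] (Propositions~\ref{pr:unique} and \ref{pr:conv}) Problem \eqref{limit} has a unique solution $(\rho,P)$ with $\rho(0)=\rho^0$, in the sense of Definition~\ref{def:sol}. Two solutions satisfy $\int(\rho(t)-\tilde\rho(t))_+\le\int(\rho^0-\tilde\rho^0)_+$ for all $t$, almost surely.
\smallskip
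\item[(b)] (Proposition~\ref{pr:conv} and Corollary~\ref{co:strong}) There is $C=C(T,M,\xi_0,\dots,\xi_K)$ such that
\[
\E\sup_{t\le T}\norm{\rho_m(t)-\rho(t)}_{H^{-1}}^2\le C\,\frac{\log m}{m}\qquad\text{for }m\ge4 .
\]
Moreover $\E\sup_{t\le T}\norm{\rho_m(t)-\rho(t)}_{L^1}\to0$, and $p_m\,dx\,dt\to P$ weakly as measures on $[0,T]\times\T$, in probability.
\smallskip
\item[(c)] (Corollary~\ref{co:holder}) Almost surely, $\ell\in C^\alpha([0,T])$ for every $\alpha<1/2$. If $\sigma\equiv0$, then $P$ has a density $p\in L^\infty(0,T;L^{n/(n-1)}(\T))$ and $p(1-\rho)=0$ a.e.
\smallskip
\item[(d)] (Propositions~\ref{pr:upper} and \ref{pr:lower}) If $\sigma$ has no zeros, then almost surely $\Z$ is closed, $P$ is a nonzero measure supported in $\Z\times\T$, and
\[
\dim_H\Z=\tfrac12 .
\]
\end{itemize}
\end{theorem}

The hypothesis of (d) holds, for example, if the noise contains the two modes $\sin(2\pi x_1)e_1$ and $\cos(2\pi x_1)e_1$, with any nonzero amplitudes. Thus an arbitrarily weak noise removes the congested zone at almost every time, however compressive the drift is and however close $M$ is to one. On each interval of the complement of $\Z$ the density is simply transported, and $\ell$ behaves like the local time of a reflected Brownian motion. By (b) and (d), $p_m\to0$ in measure although $P\neq0$. In particular the uniform $L^\infty$ and $H^1$ bounds on the pressure, familiar from the deterministic theory, fail here.

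\subsection*{Literature}
For the deterministic equation the limit $m\to\infty$ goes back to \cite{CF}. It was studied with a source in \cite{PQV}, and with a drift in \cite{AKY,KPW,DS}. In \cite{KPW} the limit is characterized as a free boundary problem when the drift and source together are compressive. Uniqueness for the constrained problem is treated in \cite{DM,Ig}, and the rate $m^{-1/2}$ in $H^{-1}$ was obtained in \cite{DDP}. Part (b) gives the same rate with noise, up to a logarithm. In all of these works the velocity is a function of time and the limit pressure is a function.

\medskip

For fixed $m$, equations such as \eqref{pme} can be solved by monotonicity methods \cite{KR,BDR}, or by the kinetic and entropy methods of \cite{FG,DG}, which also allow nonlinear noise. The propagation of their supports has recently been analyzed in \cite{GSU,SU}. To our knowledge, neither the limit $m\to\infty$ nor problem \eqref{limit} has been treated with transport noise.

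\medskip

The closest analogue of (d) that we know concerns the heat equation with additive space-time white noise and a reflecting obstacle \cite{NP}, whose reflection measure is studied in \cite{Za,DMZ}. That equation has a smoothing linear part, and its reflection adds mass at the contact point. In \eqref{limit} there is no smoothing, and the reflection $\Delta P$ moves mass elsewhere, where it may create new contact.

\subsection*{Main difficulties and ideas of the proof}
The first difficulty is that the product of the bounded function $1-\rho$ with the singular measure $P$ has no obvious meaning. We define it by mollifying $\rho$. This definition is equivalent to an $H^{-1}$ energy identity, so it passes to the limit, and it is strong enough for uniqueness. The use of $H^{-1}$ follows \cite{KR,BDR,DDP}.

\medskip

The second difficulty is that we have no estimate on the spatial regularity of $\rho_m$ that is uniform in $m$. We work instead along the trajectories of the stochastic flow, with the pressure integrated in time as in the Baiocchi transform \cite{EJ}. We show that a particle either has felt no pressure, and then its mass is unchanged, or has been saturated at some moment. One ingredient is the use of transported profiles below density one as barriers, which appears for deterministic drifts in \cite{KPW}. Another is an estimate for nonnegative solutions of adjoint elliptic inequalities, in the spirit of \cite{FS,BKR}. The resulting formula for $\rho$ gives the strong convergence.

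\medskip

The main point of (d) is to exclude thin saturated sets that are kept alive by pressure coming from their neighbors. Lemma~\ref{le:eps} does this by an iteration on shrinking balls, in which the time intervals begin at last exit times of the Jacobian. It shows that at a congestion time either $\ell$ has just grown unusually fast, or $W$ is nearly extremal in some direction. Each alternative confines the time to a set of dimension about $1/2$.

\subsection*{Open questions}

\medskip

$\circ$ {\it Rough drivers:} Our uniqueness proof uses It\^o calculus. We do not know whether $\rho$ depends continuously on the flow, or whether \eqref{limit} is well posed for fractional Brownian motion.

\medskip

$\circ$ {\it Zeros of $\sigma$:} The upper bound in (d) is local (Remark~\ref{re:local}). We do not describe $P$ on the boundary of $\{\sigma=0\}$.

\medskip

$\circ$ {\it Rates:} We do not claim that the rate in (b) is sharp, and we have no rate in $L^1$.

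\subsection*{Outline}
Section~\ref{sec:prelim} sets up the flow, the notion of solution and the energy identities. In Section~\ref{sec:conv} we solve \eqref{limit} and prove the $H^{-1}$ rate. Section~\ref{sec:traj} describes the limit along trajectories, and derives the $L^1$ convergence and part (c). Part (d) is proved in Section~\ref{sec:dim}. The appendix contains the estimates for \eqref{pme} and a lemma on Brownian paths.

\section{Preliminaries}\label{sec:prelim}

We fix a filtered probability space, satisfying the usual conditions, on which $W$ is a Brownian motion.

\subsection{The flow map}
Let $X_t(y)$ solve $dX=\xi_0(X)\,dt+\sum_k\xi_k(X)\circ dW^k$ with $X_0(y)=y$, and let $J_t:=\det DX_t$. By \cite[Chapter~4]{Ku}, almost surely every $X_t$ is a smooth diffeomorphism of $\T$. For all $\alpha<1/2$ and $j\ge1$, the norm of $X$ in $C^\alpha([0,T];C^j)$ and $\sup_{[0,T]\times\T}1/J$ have finite moments of all orders. Liouville's formula gives
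\begin{equation}\label{liouville}
d\log J=\sigma(X)\cdot dW+b(X)\,dt,\qquad b:=\divo\xi_0+\tfrac12\sum_{k=1}^K\xi_k\cdot\nabla\divo\xi_k .
\end{equation}
The first order Euler estimate for rough differential equations \cite[Chapter~10]{FV}, applied to $(X,\log J)$, yields an almost surely finite $C$ such that
\begin{equation}\label{euler}
\bigl|\log J_t(y)-\log J_s(y)-\sigma(X_t(y))\cdot(W_t-W_s)\bigr|\le C(t-s)^{3/4}
\end{equation}
for all $y\in\T$ and $0\le s\le t\le T$. We also set
\[
A_t:=J_t\,(DX_t)^{-1}(DX_t)^{-\top},\qquad L_t\phi:=\divo(A_t\nabla\phi),
\]
so that $L_t(f\circ X_t)=J_t\,(\Delta f)\circ X_t$.

\subsection{Notion of solutions}
Let $\D_k\rho:=\divo(\rho\,\xi_k)$, and let $\G:=\frac12\sum_{k\ge1}\D_k^2-\D_0$ be the It\^o drift. A \emph{pair} $(\rho,P)$ consists of the following.
\begin{itemize}
\item An adapted process $\rho\ge0$ with paths in $C([0,\infty);H^{-1}(\T))\cap L^2_{loc}([0,\infty);L^2(\T))$.
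\item An adapted nonnegative Radon measure $P$ on $[0,\infty)\times\T$ that charges no time slice.
\end{itemize}
They are required to satisfy, for every $\phi\in C^\infty(\T)$ and all $t$,
\begin{equation}\label{weak}
\int\rho(t)\phi=\int\rho(0)\phi+\int_{[0,t]\times\T}\Delta\phi\,dP+\int_0^t\!\!\int\rho\,\G^*\phi\,dx\,ds+\sum_{k=1}^K\int_0^t\Bigl(\int\rho\,\xi_k\cdot\nabla\phi\,dx\Bigr)dW^k .
\end{equation}
In particular, mass is conserved.

\begin{definition}\label{def:sol}
A process $\rho$ solves \eqref{pme} if $\rho^m\in L^2_{loc}([0,\infty)\times\T)$ almost surely and $(\rho,\rho^m\,dx\,dt)$ is a pair. A pair $(\rho,P)$ solves \eqref{limit} if $\rho\le1$ and, for every $T$,
\begin{equation}\label{compl}
\int_{[0,T]\times\T}\bigl(1-e^{\e\Delta}\rho\bigr)\,dP\to0\qquad\text{in probability as }\e\to0 .
\end{equation}
\end{definition}

The integrand in \eqref{compl} is continuous and nonnegative.

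\subsection{Energy identities}
For functions with mean zero let $\ip{u,v}:=\int u\,(-\Delta)^{-1}v$ and $\norm u^2:=\ip{u,u}$. This is an equivalent $H^{-1}$ norm. If $u\in L^2$ has mean zero, the quantity
\[
\N(u):=2\ip{\G u,u}+\sum_{k=1}^K\norm{\D_ku}^2
\]
is well defined, and it is continuous on $L^2$. The following cancellation is classical for degenerate stochastic equations. We include the short proof.

\begin{lemma}\label{le:comm}
We have $|\ip{\D_ku,u}|+|\N(u)|\le C\norm u^2$. In particular these quadratic forms are continuous with respect to $\norm\cdot$.
\end{lemma}

\begin{proof}
We may take $u=-\Delta\phi$ and $v=-\Delta\psi$ smooth. Drop the index $k$ and put $S:=\frac12(\divo\xi\,I-D\xi-D\xi^\top)$. Integration by parts gives $\ip{\D u,u}=\int S\nabla\phi\cdot\nabla\phi$, which is the first bound. Polarizing,
\begin{equation}\label{polar}
\ip{\D v,u}+\ip{\D u,v}=2\int S\nabla\phi\cdot\nabla\psi .
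\end{equation}
With $\psi_0:=(-\Delta)^{-1}\D u$, the left side equals $\int\nabla(\psi_0-\xi\cdot\nabla\phi)\cdot\nabla\psi$. Since $\psi$ is arbitrary, $\norm{\nabla(\psi_0-\xi\cdot\nabla\phi)}_{L^2}\le C\norm u$. Now \eqref{polar} with $v=\D u$ gives
\[
\ip{\D^2u,u}+\norm{\D u}^2=\int S_{ij}\,\xi\cdot\nabla(\partial_i\phi\,\partial_j\phi)+O(\norm u^2).
\]
One more integration by parts bounds the right side by $C\norm u^2$.
\end{proof}

\begin{lemma}\label{le:energy}
Let $(\rho,P)$ and $(\tilde\rho,\tilde P)$ be pairs of mass $M$, and let $u:=\rho-\tilde\rho$. Then
\[
I_t:=\lim_{\e\to0}\int_{[0,t]\times\T}e^{\e\Delta}u\;d(P-\tilde P)
\]
exists in probability, and
\begin{equation}\label{energy2}
\norm{u(t)}^2+2I_t=\norm{u(0)}^2+\int_0^t\N(u)\,ds-2\sum_{k=1}^K\int_0^t\ip{\D_ku,u}\,dW^k .
\end{equation}
Similarly, $v:=\rho-M$ satisfies
\begin{equation}\label{energy1}
\norm{v(t)}^2+2\lim_{\e\to0}\int_{[0,t]\times\T}e^{\e\Delta}v\,dP=\norm{v(0)}^2+\int_0^t\N_M(v)\,ds-2\sum_{k=1}^K\int_0^t\ip{\D_k(v+M),v}\,dW^k,
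\end{equation}
where $\N_M-\N$ is an affine function, continuous with respect to $\norm\cdot$.
\end{lemma}

\begin{proof}
By \eqref{weak} the Fourier coefficients of $u$ are continuous semimartingales. Apply It\^o's formula to $\norm{e^{\e\Delta/2}u}^2$. The pressure contributes $-2\int e^{\e\Delta}u\,d(P-\tilde P)$. The other drift terms are bounded by $C\norm u_{L^2}^2$, and the stochastic integrands by $C\norm u_{L^2}\norm u$. Dominated convergence as $\e\to0$ gives \eqref{energy2}, including the existence of $I_t$.

The same argument gives \eqref{energy1} with $\N_M(v):=2\ip{\G(v+M),v}+\sum_{k\geq 1}\norm{\D_k(v+M)}^2$. The last assertion holds because $\G1$ and $\D_k1$ are smooth.
\end{proof}

\begin{corollary}\label{co:stab}
If $R\ge0$ is a random variable and $I_t\ge-R$ almost surely for each $t\le T$, then
\[
\E\sup_{t\le T}\norm{u(t)}^2\le C\bigl(\norm{u(0)}^2+\E R\bigr).
\]
\end{corollary}

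\begin{proof}
Stop when $\norm u$ reaches a large level. By Lemma~\ref{le:comm} and the Burkholder--Davis--Gundy inequality, the expected supremum of the martingale in \eqref{energy2} up to time $t$ is at most $\frac12\E\sup_{s\le t}\norm u^2+C\,\E\int_0^t\norm u^2$. Apply Gronwall's lemma and remove the stopping.
\end{proof}

\subsection{The porous medium equation}
The facts that we need about \eqref{pme} are proved in Appendix~\ref{app:pme}.

\begin{lemma}\label{le:pme}
Let $m\ge4$ and assume \eqref{initial}. Then \eqref{pme} has a unique solution, with the following properties.
\begin{itemize}
\item[(a)] Two solutions satisfy $\int(\rho_m(t)-\tilde\rho_m(t))_+\le\int(\rho^0-\tilde\rho^0)_+$ for all $t$, almost surely.
\item[(b)] If $\rho^0$ is smooth and positive, then $\eta^m_t:=J_t\,\rho_m(t)\circ X_t$ is a positive classical solution of
\begin{equation}\label{lagr}
\partial_t\eta=L_t\bigl((\eta/J_t)^m\bigr).
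\end{equation}
\item[(c)] With $C$ depending only on $T$, $M$ and the vector fields,
\begin{equation}\label{bounds}
\E\int_0^T\!\!\int\rho_m^{m+1}\le C,\qquad \E\sup_{t\le T}\int\rho_m^{m+1}\le Cm^2,\qquad \E\int_0^T\!\!\int p_m^2\le Cm .
\end{equation}
\end{itemize}
\end{lemma}

\section{Well-posedness and convergence in \texorpdfstring{$H^{-1}$}{H-1}}\label{sec:conv}

\subsection{Uniqueness}

\begin{proposition}\label{pr:unique}
Problem \eqref{limit} has at most one solution with initial density $\rho^0$.
\end{proposition}

\begin{proof}
Let $(\rho,P)$ and $(\tilde\rho,\tilde P)$ be solutions. Since both densities are at most one,
\[
\int e^{\e\Delta}(\rho-\tilde\rho)\,d(P-\tilde P)\ge-\int(1-e^{\e\Delta}\rho)\,dP-\int(1-e^{\e\Delta}\tilde\rho)\,d\tilde P .
\]
Hence $I_t\ge0$ by \eqref{compl}, and $\rho=\tilde\rho$ by Corollary~\ref{co:stab}. By \eqref{weak}, the measures $P([0,t]\times\cdot)$ and $\tilde P([0,t]\times\cdot)$ agree on functions with mean zero. Their masses also agree, because the limit in \eqref{energy1} equals $(1-M)\ell(t)$.
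\end{proof}

\subsection{Convergence of the density and the pressure}
We allow regularized initial data, since they will be convenient in Section~\ref{sec:traj}. The function $e^{\Delta/m}\rho^0$ is smooth and positive, it satisfies \eqref{initial}, and $\norm{e^{\Delta/m}\rho^0-\rho^0}^2\le1/m$.

\begin{proposition}\label{pr:conv}
Let the solutions $\rho_m$ start either from $\rho^0$ or from $e^{\Delta/m}\rho^0$. There is a solution $(\rho,P)$ of \eqref{limit} with $\rho(0)=\rho^0$ such that
\[
\E\sup_{t\le T}\norm{\rho_m-\rho}^2\le C\frac{\log m}m,
\]
and $\iint\phi\,p_m\to\int\phi\,dP$ in probability for every $\phi\in C([0,T]\times\T)$.
\end{proposition}

\begin{proof}
1. We first show that
\begin{equation}\label{overshoot}
\E\int_0^T\!\!\int(\rho_m-1)_+\,\rho_m\,p_m\le C\frac{\log m}m .
\end{equation}
Where $p_m\le m^4$ we have $\rho_m-1\le C\log m/m$, and we use the first bound in \eqref{bounds}. Elsewhere the integrand is at most $p_m^{1+2/m}\le p_m^{3/2}\le m^{-2}p_m^2$, and we use the third bound.

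\medskip

2. For $m\le l\le2m$ and $a,c\ge0$ we claim that
\[
(a-c)(a^m-c^l)\ge-\tfrac1m-(c-1)_+\,c^{l+1}.
\]
The left side is negative in two cases. If $a<c$ and $a^m>c^l$, then $c<1$, and its modulus is at most $(1-a)a^m\le1/m$. If $a>c$ and $a^m<c^l$, then $1<c<a<c^2$, and its modulus is at most $(c^2-c)c^l$. This proves the claim.

By \eqref{overshoot} and Corollary~\ref{co:stab}, $\E\sup_{t\leq T}\norm{\rho_m-\rho_l}^2\le C\log m/m$. Summing the square roots along $m,2m,4m,\dots$ we obtain an adapted limit $\rho$, continuous in $H^{-1}$, and the stated rate. The second bound in \eqref{bounds} shows that $0\le\rho\le1$.

\medskip

3. If $\psi$ is smooth with mean zero, then \eqref{weak} with $\Delta\phi=\psi$ shows that $\int_0^t\!\int\psi\,p_m$ converges uniformly in $t\le T$, in probability. To treat $\psi=1$, write \eqref{energy1} for $\rho_m$. By Lemma~\ref{le:comm}, every term other than $2\int_0^t\!\int(\rho_m-M)p_m$ converges, in the same sense, to the corresponding term for $\rho$. Also $\E\iint|\rho_m-1|p_m\to0$, by \eqref{overshoot} and $(1-a)a^m\le1/m$. Since $M<1$, it follows that $\int_0^t\!\int p_m$ converges uniformly in $t$, in probability.

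As $p_m\ge0$, these limits define an adapted measure $P$ that charges no time slice, and $p_m\,dx\,dt\to P$ weakly in probability. Thus $(\rho,P)$ is a pair. We have also shown that it satisfies \eqref{energy1} with the limit in $\e$ replaced by $(1-M)\ell(t)$. Comparing this with Lemma~\ref{le:energy} for $(\rho,P)$ gives \eqref{compl}.
\end{proof}

By Proposition~\ref{pr:unique} the limit is the same for both choices of initial data. The contraction in Theorem~\ref{main}(a) follows from Lemma~\ref{le:pme}(a) by weak lower semicontinuity.

\subsection{A splitting scheme}
The same solution is obtained by alternating transport and projection. Let $\Pi$ be the $H^{-1}$ projection onto the closed convex set $\{0\le\rho\le1,\ \int\rho=M\}$. Given $h>0$, let $\rho^h$ start from $\rho^0$ and be transported by the flow, and apply $\Pi$ at the times $h,2h,\dots$

\begin{proposition}
For every $\alpha<1/2$ we have $\E\sup_{t\le T}\norm{\rho^h-\rho}^2\le C_\alpha h^\alpha$.
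\end{proposition}

\begin{proof}
Between grid times $(\rho^h,0)$ is a pair, and applying $\Pi$ does not increase the distance to $\rho(t)$. So \eqref{energy2} holds for $u=\rho^h-\rho$ with $\le$ in place of equality, which is all that the proof of Corollary~\ref{co:stab} uses. We have $\rho^h\le1+\kappa$, where $\kappa:=\sup_{0\le t-s\le h,\,t\le T}\norm{J_s/J_t-1}_{L^\infty}$. Hence $I_t\ge-\kappa\,\ell(T)$ by \eqref{compl}. Finally $\E\kappa^2\le Ch^{2\alpha}$ by the moment bounds on the flow, and $\E\,\ell(T)^2\le C$ by \eqref{energy1}.
\end{proof}

\section{The limit along trajectories}\label{sec:traj}

In this section $\rho_m$ starts from $e^{\Delta/m}\rho^0$. From any sequence $m\to\infty$ we can extract a subsequence along which, almost surely,
\begin{equation}\label{subseq}
\rho_m\to\rho\ \text{ in }C([0,T];H^{-1}),\qquad p_m\,dx\,dt\rightharpoonup P,\qquad \sup_{t\le T}\int\rho_m^{m+1}\le m^3\ \text{ for large }m .
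\end{equation}
The last property follows from \eqref{bounds} and the Borel--Cantelli lemma. Likewise, \eqref{compl} holds almost surely along a sequence $\e\to0$. We fix a realization with these properties and argue deterministically. All times lie in $[0,T]$, and constants may now depend on the realization.

\subsection{The accumulated pressure}
Let $\eta_t:=J_t\,\rho(t)\circ X_t$, so that $0\le\eta_t\le J_t$ and $\int\eta_t=M$. By \eqref{subseq}, for every $t$,
\begin{equation}\label{weaketa}
\eta^m_t\rightharpoonup\eta_t\ \text{ in }L^2,\qquad(\eta^m_t-J_t)_+\to0\ \text{ in }L^1 .
\end{equation}
Define the measure $Q$ by $\int\phi\,dP=\int\phi(t,X_t(y))J_t(y)\,dQ(t,y)$. For $s\le t$ set
\[
w_{s,t}:=Q([s,t]\times\cdot\,),\qquad \uJ_{s,t}(y):=\min_{s\le r\le t}J_r(y).
\]
The measure $w_{s,t}$ records the pressure felt by each particle between the times $s$ and $t$. Its mass is comparable to $\ell(t)-\ell(s)$. Passing to the limit in \eqref{lagr} gives
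\begin{equation}\label{eq:eta}
\int(\eta_t-\eta_s)\,\phi\,dy=\int_{[s,t]\times\T}L_r\phi\;dQ(r,y),\qquad\phi\in C^\infty(\T).
\end{equation}

The matrices $A_r$ are only H\"older continuous in $r$, so \eqref{eq:eta} is an adjoint elliptic equation for $w_{s,t}$ whose coefficients we only know to be measurable. Testing with solutions of the Monge--Amp\`ere equation, a device due to Krylov (see \cite{FS,BKR}), still gives a gain of integrability.

\begin{lemma}\label{le:gain}
The measure $w=w_{s,t}$ has a density in $L^{n/(n-1)}(\T)$. If $\eta_t-\eta_s\ge-\lambda$ in a ball $B_R$, with $\lambda\ge0$ and $R\le1/4$, then
\begin{equation}\label{gain}
w(E)\le C\bigl(|E|/R^n\bigr)^{1/n}\bigl(w(B_R)+\lambda R^{n+2}\bigr)\qquad\text{for all Borel }E\subset B_{R/2}.
\end{equation}
If $\eta_t-\eta_s\ge-\lambda$ in $\T$, then $\norm w_{L^{n/(n-1)}}\le C(w(\T)+\lambda)$.
\end{lemma}

\begin{proof}
Rescale $B_R$ to $B_1$. This preserves the ellipticity of $L_r$ and decreases its first order coefficients. Let $g>0$ be smooth on $\overline B_1$. By \cite{CNS} there is a smooth convex $\phi\le0$ with $\det D^2\phi=g^n$ in $B_1$ and $\phi=0$ on $\partial B_1$. Aleksandrov's estimate and convexity give $|\phi|+|\nabla\phi|\le C\norm g_{L^n}$ in $B_{3/4}$. The arithmetic-geometric mean inequality gives $A_r:D^2\phi\ge cg$.

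Take a cutoff $0\le\zeta\le1$, equal to one on $B_{1/2}$ and supported in $B_{3/4}$. Testing \eqref{eq:eta} with $\zeta\phi\le0$, we find
\[
c\int_{B_{1/2}}g\,dw-C\norm g_{L^n}\,w(B_1)\le\int(\eta_t-\eta_s)\,\zeta\phi\le C\lambda\norm g_{L^n}.
\]
By duality, $w$ has a density on $B_{1/2}$ with $L^{n/(n-1)}$ norm at most $C(w(B_1)+\lambda)$. All three claims follow, since $\lambda=\sup J$ is always admissible.
\end{proof}

From now on we identify $w_{s,t}$ with its density.

\subsection{Characterization of the density}
A transported profile that stays below density one solves \eqref{pme} up to an exponentially small error, as in the barrier construction of \cite{KPW}. We use an integrated form of this fact.

\begin{lemma}\label{le:barrier}
Let $\phi\ge0$ be bounded, and let $\psi$ be measurable with $0\le\psi\le\uJ_{s,t}$. Then
\[
\limsup_{m\to\infty}\ \sup_{s\le r\le r'\le t}\ \int\phi\,\bigl[(\psi-\eta^m_{r'})_+-(\psi-\eta^m_r)_+\bigr]\le0 .
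\]
\end{lemma}

\begin{proof}
By approximation in $L^1$, we may assume that $\phi$ and $\psi$ are smooth and that $0<\psi\le\vartheta\uJ_{s,t}$ for some $\vartheta<1$. Let $\Psi:=(\psi/J_r)^m$ and $q:=(\eta^m_r/J_r)^m$. The functions $\psi-\eta^m_r$ and $\Psi-q$ have the same sign, so \eqref{lagr} and Kato's inequality give
\[
\partial_r(\psi-\eta^m_r)_+\le L_r(\Psi-q)_++|L_r\Psi| .
\]
On $[s,t]$ we have $(\Psi-q)_+\le\vartheta^m$ and $|L_r\Psi|\le Cm^2\vartheta^m$. It remains to test with $\phi$.
\end{proof}

\begin{proposition}\label{pr:skorokhod}
For all $s<t$,
\begin{equation}\label{skorokhod}
\eta_t=\eta_s\quad\text{a.e. in }\{w_{s,t}=0\},\qquad\quad \eta_t\ge\uJ_{s,t}\quad\text{a.e. in }\{w_{s,t}>0\}.
\end{equation}
Moreover,
\begin{equation}\label{lowerm}
\int_{\{w_{s,t}>0\}}(\uJ_{s,t}-\eta^m_t)_+\to0\qquad\text{as }m\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
1. Write $w=w_{s,t}$. Let $y$ be a density point of $\{w=0\}$ and a Lebesgue point of $\eta_t-\eta_s$, and put $a(R):=R^{-n-2}w(B_R(y))$. Apply \eqref{gain} with $E=\{w>0\}\cap B_{R/2}(y)$ and $\lambda=\sup J$. We obtain $a(R/2)\le o(1)\,(a(R)+1)$ as $R\to0$, and therefore $a(2^{-j})\to0$.

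Test \eqref{eq:eta} with a mollifier of radius $2^{-j}$ centered at $y$. The right side is $O(a(2^{-j}))$, so $\eta_t(y)=\eta_s(y)$.

\medskip

2. Let $G$ be any weak-$*$ limit point of $(\uJ_{s,t}-\eta^m_t)_+$ in $L^\infty$. Fix $r\in[s,t]$. By Lemma~\ref{le:barrier} with $\psi=\uJ_{s,t}\le J_r$, and by \eqref{weaketa},
\[
\int\phi\,G\le\limsup_{m\to\infty}\int\phi\,(J_r-\eta^m_r)_+=\int\phi\,(J_r-\eta_r)
\]
for all bounded $\phi\ge0$. Thus $G\le J_r-\eta_r$ a.e. The maps $X_r$ are uniformly Lipschitz, so the Gaussian lower bound for the heat kernel gives
\[
\bigl(1-e^{\e\Delta}\rho(r)\bigr)(X_r(y))\ge c\,\e^{-n/2}\int_{B_{\sqrt\e}(y)}(J_r-\eta_r)\ge c\,\e^{-n/2}\int_{B_{\sqrt\e}(y)}G
\]
for every $(r,y)\in[s,t]\times\T$.

The right side does not depend on $r$. Integrate against $Q$ and let $\e\to0$ along the sequence for which \eqref{compl} holds. Since $w$ is absolutely continuous, Lebesgue's differentiation theorem and Fatou's lemma give $\int Gw=0$. This proves \eqref{lowerm}. The second part of \eqref{skorokhod} follows by weak lower semicontinuity.
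\end{proof}

Set $\lambda(s,t):=\max_\T(J_s-\uJ_{s,t})$. Then $\lambda(s,t)\le C_\alpha(t-s)^\alpha$ for $\alpha<1/2$, and \eqref{skorokhod} implies
\begin{equation}\label{onesided}
\eta_t\ge\min(\eta_s,\uJ_{s,t})\ge\eta_s-\lambda(s,t)\qquad\text{a.e. in }\T.
\end{equation}

For fixed $t$ and $y\in\{w_{0,t}>0\}$, define the last time at which the particle $y$ has felt pressure by
\[
\tau(y):=\sup\{s\in\mathbb Q\cap[0,t):w_{s,t}(y)>0\}.
\]

\begin{corollary}\label{co:formula}
For a.e. $y$ the following holds. If $w_{0,t}(y)=0$, then $\eta_t(y)=\rho^0(y)\le\uJ_{0,t}(y)$. Otherwise $\eta_t(y)=J_{\tau(y)}(y)=\uJ_{\tau(y),t}(y)$.
\end{corollary}

\begin{proof}
Discard a null set, so that \eqref{skorokhod}, the bound $\eta_r\le J_r$ and the additivity of $w$ hold at $y$ for all times in $\mathbb Q\cup\{t\}$. If $w_{0,t}(y)=0$, then $\rho^0(y)=\eta_r(y)\le J_r(y)$ for all such $r\le t$, which gives the first claim.

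Otherwise, take a rational $s<t$ with $w_{s,t}(y)>0$. Let $r=t$, or let $r\in(\tau,t)$ be rational. Then $w_{r,t}(y)=0$ and $w_{s,r}(y)>0$, so
\[
\uJ_{s,r}(y)\le\eta_r(y)=\eta_t(y)\le J_r(y).
\]
Varying $r$ gives $\eta_t\le\uJ_{\tau,t}$ at $y$. Letting $s,r\to\tau$ gives $\eta_t=J_\tau$ at $y$.
\end{proof}

\subsection{Strong convergence}

\begin{corollary}\label{co:strong}
For both choices of initial data, $\E\sup_{t\le T}\norm{\rho_m(t)-\rho(t)}_{L^1}\to0$.
\end{corollary}

\begin{proof}
Fix $t$. On $\{w_{0,t}=0\}$ we have $\eta_t=\psi:=\min(\rho^0,\uJ_{0,t})$. Lemma~\ref{le:barrier} with $r=0$ shows that $(\psi-\eta^m_t)_+\to0$ in $L^1(\T)$.

Given $\kappa>0$, Corollary~\ref{co:formula} shows that $\{w_{0,t}>0\}$ is covered, up to a null set, by the sets $\{w_{s,t}>0,\ \uJ_{s,t}\ge\eta_t-\kappa\}$ with $s$ rational. On each of them $(\eta_t-\kappa-\eta^m_t)_+\to0$ in $L^1$, by \eqref{lowerm}. Altogether $(\eta_t-\eta^m_t)_+\to0$ in $L^1(\T)$. The masses are equal, so $\eta^m_t\to\eta_t$ in $L^1$.

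Next apply Lemma~\ref{le:barrier} with $\psi=\min(\eta_s,\uJ_{s,t})$, using the convergence at time $s$ and the equality of the masses. This gives
\[
\limsup_{m\to\infty}\sup_{s\le r\le t}\norm{\eta^m_r-\eta_s}_{L^1}\le2\lambda(s,t).
\]
By \eqref{onesided} the same bound holds for $\eta_r-\eta_s$. Taking fine partitions of $[0,T]$, we see that the convergence is uniform in time.

We have $\norm{\rho_m(t)-\rho(t)}_{L^1}=\norm{\eta^m_t-\eta_t}_{L^1}\le2$, and the original sequence $m\to\infty$ was arbitrary. This proves the claim for the regularized data. The other case follows from Lemma~\ref{le:pme}(a).
\end{proof}

\subsection{Time regularity of the pressure}

\begin{lemma}\label{le:mass}
If $t-s$ is small enough, then $\norm{w_{s,t}}_{L^{n/(n-1)}}\le C\lambda(s,t)$.
\end{lemma}

\begin{proof}
Write $w=w_{s,t}$, $\lambda=\lambda(s,t)$ and $E=\{w>0\}$. By \eqref{skorokhod},
\[
M\ge\int_E(J_s-\lambda)\ge1-\lambda-\int_{\T\setminus E}J_s .
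\]
Hence $1-|E|\ge c>0$ when $t-s$ is small. Solve $L_s\phi=\chi_E-|E|$ with $\max\phi=0$. The Calder\'on--Zygmund estimate gives $\norm\phi_{W^{2,2n}}\le C$, and by Lemma~\ref{le:gain} and density $\phi$ is admissible in \eqref{eq:eta}.

Let $\e:=\sup_{s\le r\le t}\norm{A_r-A_s}_{C^1}$. Using \eqref{onesided} and $\phi\le0$, we obtain
\[
C\lambda\ge\int(\eta_t-\eta_s)\phi\ge(1-|E|)\,w(\T)-C\e\norm w_{L^{n/(n-1)}}\ge c\,w(\T)-C\e\,(w(\T)+\lambda).
\]
For small $\e$ this gives $w(\T)\le C\lambda$. Lemma~\ref{le:gain} completes the proof.
\end{proof}

\begin{corollary}\label{co:holder}
Theorem~\ref{main}(c) holds.
\end{corollary}

\begin{proof}
The H\"older bound on $\ell$ follows from the one on $\lambda$. If $\sigma\equiv0$, then $\lambda(s,t)\le C(t-s)$ by \eqref{liouville}. Hence $Q$, and with it $P$, has a density in $L^\infty(0,T;L^{n/(n-1)})$. Then \eqref{compl} and Fatou's lemma give $p(1-\rho)=0$.
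\end{proof}

\section{Dimension of the set of congestion times}\label{sec:dim}

We keep the notation of Section~\ref{sec:traj}. The first two lemmas hold for any noise.

\begin{lemma}\label{le:closed}
The set $\Z$ is closed, and $P$ is supported in $\Z\times\T$.
\end{lemma}

\begin{proof}
Let $s\notin\Z$. For $t>s$ close to $s$, the function $\uJ_{s,t}-\eta_s$ is bounded below by a positive constant. By \eqref{skorokhod}, $\eta_t\ge\eta_s$, with strict inequality on $\{w_{s,t}>0\}$. Since mass is conserved, $w_{s,t}=0$, $\eta_t=\eta_s$ and $t\notin\Z$.

On the other hand, if $s_j\in\Z$ and $s_j\uparrow t$, then $t\in\Z$ by \eqref{onesided}. Hence $\Z$ is closed. The continuous function $\ell$ is constant on a right neighborhood of each point outside $\Z$, and therefore on each complementary interval.
\end{proof}

\subsection{A criterion for the absence of congestion}
Suppose that a particle has recently been more compressed than it is now, and that little pressure has acted since. We show that the density near it is then strictly below one.

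\begin{lemma}\label{le:eps}
There is $\e>0$ with the following property. Let $s<t$, $\delta>0$, $R\le1/4$ and $y_0\in\T$, and suppose that
\begin{itemize}
\item[(i)] $R\,\norm{\nabla(J_r-J_t)}_{L^\infty}\le\e\delta$ for all $r\in[s,t]$,
\item[(ii)] $\uJ_{s,t}(y_0)\le J_t(y_0)-3\delta$,
\item[(iii)] $w_{s,t}(\T)\le\e\delta R^{n+2}$.
\end{itemize}
Then $\eta_t\le J_t-\delta$ a.e. in $B_R(y_0)$.
\end{lemma}

\begin{proof}
Take $\e\le1/8$ and fix any $y\in B_R(y_0)$. For $i\ge0$ let
\[
\delta_i:=2^{-i}\delta,\qquad R_i:=4^{-i}R,\qquad B^i:=B_{R_i}(y).
\]
By (i) and (ii), the continuous function $r\mapsto J_r(y)-J_t(y)$ takes a value below $-2\delta$ in $[s,t]$, and it vanishes at $r=t$. Let $t_i$ be the last time in $[s,t]$ at which it equals $-\delta-\delta_i$. Then $t_0<t_1<\dots<t$. Set
\[
w_i:=w_{t_i,t},\qquad a_i:=\frac{w_i(B^i)}{\delta_iR_i^{n+2}},\qquad E_i:=\bigl\{\eta_t\ge J_t-\delta-\tfrac34\delta_i\bigr\}\cap B_{R_i/2}(y).
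\]

By (i), on $B^i$ each function $J_r-J_t$ differs from its value at $y$ by at most $\e\delta_i$. Consequently, in $B^i$,
\begin{equation}\label{levels}
\begin{gathered}
\eta_{t_i}\le J_{t_i}\le J_t-\delta-(1-\e)\delta_i,\\
\uJ_{t_i,t}\ge J_t-\delta-(1+\e)\delta_i,\qquad
\uJ_{t_{i+1},t}\ge J_t-\delta-(\tfrac12+\e)\delta_i .
\end{gathered}
\end{equation}
The first two bounds and \eqref{onesided} give
\begin{equation}\label{increment}
\eta_t-\eta_{t_i}\ge-2\e\delta_i\ \text{ in }B^i,\qquad\eta_t-\eta_{t_i}\ge\tfrac18\delta_i\ \text{ in }E_i .
\end{equation}
Test \eqref{eq:eta} on $[t_i,t]$ with a cutoff that equals one on $B_{R_i/2}(y)$ and is supported in $B^i$. By \eqref{increment},
\begin{equation}\label{density}
|E_i|\le C(a_i+\e)R_i^n .
\end{equation}

The last bound in \eqref{levels} and \eqref{skorokhod} show that $\{w_{i+1}>0\}\cap B^{i+1}\subset E_i$, up to a null set. Since $w_{i+1}\le w_i$, we get $w_{i+1}(B^{i+1})\le w_i(E_i)$. Now apply \eqref{gain} to $w_i$ with $\lambda=2\e\delta_i$, and use \eqref{density}. The result is
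\[
a_{i+1}\le C(a_i+\e)^{1+1/n},
\]
with $C$ independent of $i$ and $\e$. Choose $\e$ so small that $C(2\e)^{1+1/n}\le\e$. We have $a_0\le\e$ by (iii), and hence $a_i\le\e$ for all $i$.

Let $E:=\{\eta_t>J_t-\delta\}$. Then $E\cap B_{R_i/2}(y)\subset E_i$ for every $i$. After decreasing $\e$, \eqref{density} shows that $y$ is not a density point of $E$. Since $y\in B_R(y_0)$ was arbitrary, $|E\cap B_R(y_0)|=0$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{pr:upper}
If $\sigma$ has no zeros, then $\dim_H\Z\le1/2$ almost surely.
\end{proposition}

\begin{proof}
Fix $\gamma\in(0,1/4)$ and $t\in\Z\cap(0,T]$. By compactness there is $y_0$ such that the essential supremum of $\eta_t-J_t$ is zero on every ball centered at $y_0$. For dyadic $h$, take
\[
s=t-h,\qquad\delta=h^{1/2+\gamma},\qquad R=h^{3\gamma}.
\]
Since $\norm{\nabla(J_r-J_t)}_{L^\infty}\le Ch^{1/2-\gamma}$, condition (i) of Lemma~\ref{le:eps} holds for small $h$. The conclusion of the lemma is false at $y_0$, so (ii) or (iii) fails for every small $h$. We distinguish two cases.

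\medskip

First suppose that (iii) fails for infinitely many $h$. For these $h$,
\begin{equation}\label{fast}
\ell(t)-\ell(t-h)\ge c\,h^\beta,\qquad\beta:=\tfrac12+(3n+7)\gamma .
\end{equation}
The function $\ell$ is nondecreasing and bounded on $[0,T]$. So for each $h$, the times satisfying \eqref{fast} are covered by $Ch^{-\beta}$ intervals of length $h$. The times that satisfy it for infinitely many dyadic $h$ therefore form a set of dimension at most $\beta$.

\medskip

Otherwise (ii) fails for all small $h$. Then $J_t(y_0)-J_r(y_0)\le C(t-r)^{1/2+\gamma}$ for $r<t$ close to $t$. Let $e$ be the unit vector in the direction of $\sigma(X_t(y_0))\ne0$. By \eqref{euler}, there is $N<\infty$ such that
\begin{equation}\label{extremal}
e\cdot(W_t-W_r)\le N(t-r)^{1/2+\gamma}\qquad\text{for all }r\in[0,t].
\end{equation}
By Lemma~\ref{le:brownian}, such times form a set of dimension at most $\frac12+K\gamma$.

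We conclude by letting $\gamma\to0$ and $T\to\infty$ along sequences.
\end{proof}

\begin{remark}\label{re:local}
The proof uses $\sigma\ne0$ only at the point $X_t(y_0)$. Thus for any noise and any closed ball $B\subset\{\sigma\ne0\}$, the set $\{t:\norm{\rho(t)}_{L^\infty(B)}=1\}$ has dimension at most $1/2$.
\end{remark}

\subsection{The lower bound}

\begin{proposition}\label{pr:lower}
If $\sigma$ has no zeros, then almost surely $P\ne0$ and $\dim_H\Z\ge1/2$.
\end{proposition}

\begin{proof}
Fix $y$ and let $Y_t:=\log J_t(y)$. By \eqref{liouville}, $Y$ has bounded drift, and its quadratic variation grows at a rate bounded from below. Write its martingale part as a time-changed Brownian motion. It follows that for each $a>0$ there is $c_a>0$ such that, after any finite stopping time, $Y$ falls by $a$ within one unit of time with conditional probability at least $c_a$.

Apply this at successive visits of $Y$ to a half-line $(-\infty,N]$, taken at least one unit of time apart. The conditional Borel--Cantelli lemma shows that $\inf_tY_t=-\infty$ almost surely on the event $\{\liminf_{t\to\infty}Y_t<\infty\}$.

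Since $\int J_t=1$, Fatou's lemma gives $\liminf_{t\to\infty}J_t(y)<\infty$ for a.e. $y$. By Fubini's theorem, almost surely $\inf_tJ_t(y)=0$ for a.e. $y$. If $P=0$, then \eqref{eq:eta} gives $\rho^0=\eta_t\le J_t$ for all $t$, which contradicts $M>0$. Thus $P\ne0$.

By Lemma~\ref{le:closed} and Corollary~\ref{co:holder}, the nonzero measure $d\ell$ is supported in $\Z$, and $\ell$ is locally $\alpha$-H\"older for every $\alpha<1/2$. The mass distribution principle gives $\dim_H\Z\ge1/2$.
\end{proof}

Together with Lemma~\ref{le:closed}, Propositions~\ref{pr:upper} and \ref{pr:lower} prove Theorem~\ref{main}(d).

\appendix

\section{Auxiliary estimates}

\subsection{Proof of Lemma~\ref{le:pme}}\label{app:pme}
Uniqueness follows from Corollary~\ref{co:stab}, since $I_t\ge0$ for two solutions of \eqref{pme}.

\medskip

1. \emph{Classical solutions.} Let $\rho^0$ be smooth and positive, and fix a realization of the flow. The coefficients of \eqref{lagr} are smooth in $y$ and H\"older continuous in $t$. A spatially constant function $c(t)$ is a subsolution on $[0,T]$ if $c'=-c^m\sup|L_tJ_t^{-m}|$. This gives a positive lower bound for $\eta$.

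For the upper bound, multiply \eqref{lagr} by $\eta^{q-1}$ with $q\ge2$, and put $V:=\eta^{(q+m-1)/2}$. We get
\[
\frac d{dt}\int\eta^q+c\int|\nabla V|^2\le Cq^2\int V^2,
\]
with constants that depend on $m$ and the realization but not on $q$. Since mass is conserved, the Moser--Alikakos iteration \cite{Al} bounds $\eta$ on $[0,T]\times\T$.

The equation is therefore uniformly parabolic. The De Giorgi--Nash and Schauder estimates \cite{LSU} give a unique global classical solution, which is adapted. It\^o's formula for $\int\eta_t\,\phi(X_t)\,dy$ shows that $\rho_m(t):=(\eta_t/J_t)\circ X_t^{-1}$ solves \eqref{pme}. This proves (b). Kato's inequality applied to \eqref{lagr} gives (a) for these solutions.

\medskip

2. \emph{Uniform bounds.} We omit the usual localization by stopping times. For $a\ge0$ we have $(a-M)a^m\ge\frac{1-M}2a^{m+1}-1$. Insert this in \eqref{energy1}, take expectations, and use $|\N_M(v)|\le C(1+\norm v^2)$. Gronwall's lemma gives the first bound in \eqref{bounds}.

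Next let $U:=\int\rho_m^{m+1}\,dx=\int\eta^{m+1}J^{-m}\,dy$. By \eqref{lagr} and \eqref{liouville},
\[
dU+(m+1)\int|\nabla p_m|^2\,dx\,dt=\int\rho_m^{m+1}\Bigl(\frac{m^2}2|\sigma|^2-mb\Bigr)dx\,dt-m\Bigl(\int\rho_m^{m+1}\sigma\,dx\Bigr)\cdot dW .
\]
The expected supremum of the martingale is at most $\frac12\E\sup U+Cm^2\,\E\int_0^TU$. Since $U(0)\le1$ and $\E\int_0^TU\le C$, we obtain
\[
\E\sup_{t\le T}U\le Cm^2,\qquad\E\int_0^T\!\!\int|\nabla p_m|^2\le Cm .
\]
At each time, $(p_m-1)_+$ vanishes on a set of measure at least $1-M$. Poincar\'e's inequality now gives the third bound in \eqref{bounds}.

\medskip

3. \emph{General data.} Consider the solutions that start from $e^{\e\Delta}\rho^0$. As $\e\to0$ they converge in $C([0,T];L^1)$ by (a), and in $C([0,T];H^{-1})$ in mean square by Corollary~\ref{co:stab}. Their pressures are bounded in $L^2$ and converge in measure, so they converge in $L^1$. The limit solves \eqref{pme} and inherits (a) and (c). \qed

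\subsection{Nearly extremal times of Brownian motion}
The following is a variant of the classical bound for Brownian cone points \cite{Ev}. The direction $e$ is allowed to depend on the time and on the path.

\begin{lemma}\label{le:brownian}
Let $\gamma\in(0,1/4)$. Almost surely, the set of $t>0$ for which \eqref{extremal} holds, with some unit vector $e$ and some $N<\infty$, has Hausdorff dimension at most $\frac12+K\gamma$.
\end{lemma}

\begin{proof}
By countable stability of the dimension, we may fix an integer $N\ge2$ and consider only $t\in[2/N,N]$. We may also restrict to paths with $|W_r-W_{r'}|\le N|r-r'|^{(1-\gamma)/2}$ on $[0,N]$.

Let $h\le1/N$ be dyadic, and fix an $h^\gamma$-net of the unit sphere with at most $Ch^{-(K-1)\gamma}$ points. Given $(t,e)$ satisfying \eqref{extremal}, choose $t'\in h\mathbb Z\cap(t-h,t]$ and a point $e'$ of the net with $|e-e'|\le h^\gamma$. For $0\le u\le1/N$,
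\begin{equation}\label{event}
\begin{aligned}
e'\cdot(W_{t'}-W_{t'-u})&\le N(u+h)^{1/2+\gamma}+Nh^{(1-\gamma)/2}+Nh^\gamma u^{(1-\gamma)/2}\\
&\le2Nu^{(1+\gamma)/2}+3Nh^{(1-\gamma)/2}.
\end{aligned}
\end{equation}

For fixed $(t',e')$, the left side is a one-dimensional Brownian motion in $u$. By the reflection principle, it stays below $3Nh^{(1-\gamma)/2}$ on $[0,1/N]$ with probability at most $Ch^{(1-\gamma)/2}$. The function $u^{(1+\gamma)/2}$ has a square integrable derivative. The Cameron--Martin formula and H\"older's inequality then show that the final bound in \eqref{event} holds on $[0,1/N]$ with probability at most $Ch^{(1-\gamma)^2/2}\le Ch^{1/2-\gamma}$.

There are at most $Ch^{-1-(K-1)\gamma}$ choices of $(t',e')$. So the set in question is covered by intervals of length $h$ whose expected number is at most $Ch^{-1/2-K\gamma}$. The claim follows from Fatou's lemma.
\end{proof}

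\begin{thebibliography}{MMM}

\bibitem[AKY]{AKY} D. Alexander, I. Kim and Y. Yao, \emph{Quasi-static evolution and congested crowd transport}, Nonlinearity 27 (2014).

\bibitem[Al]{Al} N. D. Alikakos, \emph{$L^p$ bounds of solutions of reaction-diffusion equations}, Comm. Partial Differential Equations 4 (1979).

\bibitem[BDR]{BDR} V. Barbu, G. Da Prato and M. R\"ockner, \emph{Stochastic porous media equations}, Lecture Notes in Math. 2163, Springer, 2016.

\bibitem[BKR]{BKR} V. I. Bogachev, N. V. Krylov and M. R\"ockner, \emph{On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions}, Comm. Partial Differential Equations 26 (2001).

\bibitem[CF]{CF} L. A. Caffarelli and A. Friedman, \emph{Asymptotic behavior of solutions of $u_t=\Delta u^m$ as $m\to\infty$}, Indiana Univ. Math. J. 36 (1987).

\bibitem[CNS]{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations. I. Monge--Amp\`ere equation}, Comm. Pure Appl. Math. 37 (1984).

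\bibitem[DMZ]{DMZ} R. C. Dalang, C. Mueller and L. Zambotti, \emph{Hitting properties of parabolic s.p.d.e.'s with reflection}, Ann. Probab. 34 (2006).

\bibitem[DG]{DG} K. Dareiotis and B. Gess, \emph{Nonlinear diffusion equations with nonlinear gradient noise}, Electron. J. Probab. 25 (2020).

\bibitem[DDP]{DDP} N. David, T. D\c{e}biec and B. Perthame, \emph{Convergence rate for the incompressible limit of nonlinear diffusion-advection equations}, Ann. Inst. H. Poincar\'e C 40 (2023).

\bibitem[DS]{DS} N. David and M. Schmidtchen, \emph{On the incompressible limit for a tumour growth model incorporating convective effects}, Comm. Pure Appl. Math. 77 (2024).

\bibitem[DM]{DM} S. Di Marino and A. R. M\'esz\'aros, \emph{Uniqueness issues for evolution equations with density constraints}, Math. Models Methods Appl. Sci. 26 (2016).

\bibitem[EJ]{EJ} C. M. Elliott and V. Janovsk\'y, \emph{A variational inequality approach to Hele-Shaw flow with a moving boundary}, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981).

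\bibitem[Ev]{Ev} S. N. Evans, \emph{On the Hausdorff dimension of Brownian cone points}, Math. Proc. Cambridge Philos. Soc. 98 (1985).

\bibitem[FS]{FS} E. B. Fabes and D. W. Stroock, \emph{The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations}, Duke Math. J. 51 (1984).

\bibitem[FG]{FG} B. Fehrman and B. Gess, \emph{Well-posedness of nonlinear diffusion equations with nonlinear, conservative noise}, Arch. Ration. Mech. Anal. 233 (2019).

\bibitem[FV]{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge Univ. Press, 2010.

\bibitem[GSU]{GSU} G. Gr\"un, M. Sauerbrey and J. Utley, \emph{Finite speed of propagation and waiting time phenomena for stochastic porous media equations with nonlinear conservative noise}, arXiv:2608.30548.

\bibitem[Ig]{Ig} N. Igbida, \emph{$L^1$-theory for Hele-Shaw flow with linear drift}, Math. Models Methods Appl. Sci. 33 (2023).

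\bibitem[KPW]{KPW} I. Kim, N. Po\v{z}\'ar and B. Woodhouse, \emph{Singular limit of the porous medium equation with a drift}, Adv. Math. 349 (2019).

\bibitem[KR]{KR} N. V. Krylov and B. L. Rozovskii, \emph{Stochastic evolution equations}, J. Soviet Math. 16 (1981).

\bibitem[Ku]{Ku} H. Kunita, \emph{Stochastic flows and stochastic differential equations}, Cambridge Univ. Press, 1990.

\bibitem[LSU]{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem[MRS]{MRS} B. Maury, A. Roudneff-Chupin and F. Santambrogio, \emph{A macroscopic crowd motion model of gradient flow type}, Math. Models Methods Appl. Sci. 20 (2010).

\bibitem[NP]{NP} D. Nualart and \'E. Pardoux, \emph{White noise driven quasilinear SPDEs with reflection}, Probab. Theory Related Fields 93 (1992).

\bibitem[PQV]{PQV} B. Perthame, F. Quir\'os and J. L. V\'azquez, \emph{The Hele-Shaw asymptotics for mechanical models of tumor growth}, Arch. Ration. Mech. Anal. 212 (2014).

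\bibitem[SU]{SU} M. Sauerbrey and J. Utley, \emph{Parabolic-hyperbolic splitting in support propagation for stochastic porous media equations}, arXiv:2609.11468.

\bibitem[Za]{Za} L. Zambotti, \emph{Occupation densities for SPDEs with reflection}, Ann. Probab. 32 (2004).

\end{thebibliography}

\end{document}
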